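\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\title{Eigenvectors and Jordan Structure of the Open\\
Bazhanov--Stroganov Chain at Arbitrary Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
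\maketitle

\begin{abstract}
We study the Hamiltonians of the open Bazhanov--Stroganov chain with no
genericity assumption on the parameters. We find a necessary and sufficient
condition for a joint eigenvalue to have only one eigenvector. Exactly under
this condition, the eigenvector is given by a single $n\times n$ determinant and
the generalized eigenspace is the cohomology ring of a product of flag
manifolds. This determines the Jordan blocks of the transfer matrix at
exceptional points of every order. The condition always holds for the free
parafermion and relativistic Toda chains with nonzero couplings. Under explicit
non-vanishing conditions we also write the eigenvectors as $n(n-1)$ local
operators applied to one basis vector, using only the amplitudes of the full
chain.

\medskip\noindent
\emph{Key words:} Bazhanov--Stroganov chain; $\tau_2$-model; free parafermions;
exceptional points
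\end{abstract}

\section{Introduction}

Bazhanov and Stroganov \cite{BS} and Korepanov \cite{Kor} found cyclic
$L$-operators for the six-vertex $R$-matrix at an $N$th root of unity. A chain
of $n$ such operators has the monodromy matrix
\begin{equation}\label{T}
T(\lambda)=L_1(\lambda)\cdots L_n(\lambda)=
\begin{pmatrix}A(\lambda)&B(\lambda)\\ C(\lambda)&D(\lambda)\end{pmatrix},
\qquad A(\lambda)=1+\lambda\bH_1+\dots+\lambda^n\bH_n ,
\end{equation}
and $\bH_1,\dots,\bH_n$ are the commuting Hamiltonians of the open chain. In
face language this is the $\tau_2$-model with open boundaries \cite{Bax04}. Its
special cases include the relativistic Toda chain (RTC) at a root of unity and
Baxter's clock chain \cite{Bax89}, now known as the free parafermion
chain~\cite{Fen}.

The eigenvalues of $A(\lambda)$ are built from $n$ amplitudes, which are read
off from the roots of one polynomial $\cA(z)$ \cite{Tar,Bax04}; see
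\cite{IKTY} for a recent generalization. Iorgov \cite{I} obtained the
eigenvectors by the method of Kharchev and Lebedev \cite{KhL}. His formula is a
nested sum which involves the amplitudes of all shorter chains, and it needs
generic parameters. The later work on separation of variables and norms
\cite{GIPS,GIPST,GN} also treats generic parameters, and the projection and
shift operators of \cite{Fen,Bax14,AP} need the roots of $\cA$ to be simple.
Spectral projectors for simple levels of the clock chain are used in \cite{FC}.

The Hamiltonians are not Hermitian, so eigenvectors can be lost when roots of
$\cA$ collide. Henry and Batchelor \cite{HB} located the double roots for the
homogeneous clock chain and argued, with numerical support, that they are
exceptional points. For free fermions, which correspond to $N=2$, Jordan blocks
were studied in \cite{Pro,KYTK,LLB}. We know of no earlier result that decides,
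for general $N$ and general couplings, when eigenvectors merge and what replaces
them.

The aim of this paper is to treat all values of the parameters. The zeros of an
eigenvalue $t(\lambda)$ lie on the circles $\{x:x^N=z\}$, where $\cA(z)=0$. An
explicit rule marks some gaps between neighbouring points of these circles as
\emph{walls}. Theorem~\ref{main} says that the following are equivalent: the
walls do not separate the zeros of $t$; the eigenvector is unique; a certain
determinant, which then gives the eigenvector, is nonzero; the generalized
eigenspace is the cohomology ring of a product of flag manifolds.
Corollaries~\ref{jordan} and~\ref{complete} give the Jordan blocks and conditions
for completeness of the eigenvectors. Theorem~\ref{product} replaces the nested
sum of \cite{I} by a product of local operators, for which only one algebraic
equation has to be solved.

Several ideas come from earlier work. Shifting the zeros of $t$ by off-diagonal
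entries of $T$ is Sklyanin's method \cite{Skl}. Our additions are to divide
these operators by factors of the quantum determinant, so that they still work
where it vanishes, and to prove that the remaining obstruction is real. Regular
representations and cohomology rings were found for the Bethe algebras of Gaudin
models in \cite{MTV,RSTV}. Theorem~\ref{product} adapts the modified
$Q$-operators of \cite{PS,GPS} to the open chain, and is a cyclic relative of the
recursion for Whittaker functions in \cite{SS}.

\section{Bazhanov--Stroganov chain in factorized form}

Let $\omega$ be a primitive $N$th root of unity, $N\ge2$, and let
$\cV=(\mathbb C^N)^{\otimes n}$. On the $k$th factor put
$\bv_k|\gamma\rangle=\omega^\gamma|\gamma\rangle$ and
$\bu_k|\gamma\rangle=|\gamma-1\rangle$, $\gamma\in\mathbb Z_N$, so that
$\bu_k\bv_k=\omega\bv_k\bu_k$. As in \cite{I},
\begin{equation}\label{L}
L_k(\lambda)=\begin{pmatrix}
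1+\lambda\varkappa_k\bv_k&\lambda\bu_k^{-1}(a_k-b_k\bv_k)\\
\bu_k(c_k-d_k\bv_k)&\lambda a_kc_k+\bv_kb_kd_k/\varkappa_k\end{pmatrix}.
\end{equation}
The parameters are arbitrary complex numbers with $\varkappa_k\ne0$. We use three
standard consequences of the intertwining relation with the six-vertex
$R$-matrix \cite{BS,Tar,I}:
\begin{gather}
[A(\lambda),A(\mu)]=0,\qquad
A(\lambda)B(\omega\lambda)=\omega B(\lambda)A(\omega\lambda),\label{AB}\\
(\mu-\lambda)A(\lambda)C(\mu)=(\mu-\lambda/\omega)\,C(\mu)A(\lambda)
-\lambda(1-1/\omega)\,C(\lambda)A(\mu).\label{AC}
\end{gather}

It is convenient to cut each $L$-operator in two. Put $\bh_0=\bu_1$,
$\bh_{2k-1}=\bv_k$, $\bh_{2k}=\bu_k^{-1}\bu_{k+1}$ for $0<k<n$, and
$\bh_{2n}=\bu_n^{-1}$. Then $\bh_j^N=1$,
$\bh_j\bh_{j+1}=\omega\bh_{j+1}\bh_j$, and all other pairs commute. Let
\[
U_j=\begin{pmatrix}1&0\\0&\bh_j\end{pmatrix},\qquad
M_j=\begin{pmatrix}1&-\lambda q_j\\ r_j&-s_j\end{pmatrix},\qquad
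\delta_j(\lambda)=\det M_j=\lambda q_jr_j-s_j .
\]
Multiplying out, one finds that
$L_k=\mathrm{diag}(1,\bu_k)\,M_{2k-1}U_{2k-1}M_{2k}\,\mathrm{diag}(1,\bu_k^{-1})$
with
\[
\varkappa_k=-q_{2k-1}r_{2k},\quad a_k=-q_{2k},\quad
b_k=-\omega q_{2k-1}s_{2k},\quad c_k=r_{2k-1},\quad d_k=s_{2k-1}r_{2k}.
\]
Therefore
\begin{equation}\label{fact}
T(\lambda)=U_0M_1U_1M_2\cdots M_{2n}U_{2n}.
\end{equation}
Every chain \eqref{L} arises in this way, for example with $q_{2k-1}=-1$, and
then
\begin{equation}\label{delta}
\delta_{2k-1}(\lambda)=-\lambda c_k-d_k/\varkappa_k,\qquad
\delta_{2k}(\lambda)=-\lambda a_k\varkappa_k-b_k/\omega .
\end{equation}
From now on $q_j,r_j,s_j$ are the parameters, and $q_{2k-1}r_{2k}\neq0$.
Polynomial identities such as \eqref{AB} remain true without this restriction.

Let $(A_{i,j},B_{i,j})$ be the first row of $M_iU_i\cdots M_jU_j$. Thus
$A=A_{1,2n}$, $B=B_{1,2n}$, and $A_{i,j}$ involves only
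$\bh_i,\dots,\bh_{j-1}$. Starting from $A_{1,0}=1$, $B_{1,0}=0$, we have
\begin{equation}\label{rec}
A_{1,j}=A_{1,j-1}+r_jB_{1,j-1},\qquad
B_{1,j}=-(\lambda q_jA_{1,j-1}+s_jB_{1,j-1})\,\bh_j .
\end{equation}
The averaged matrices are
\[
\cM_j(z)=\begin{pmatrix}1&-zq_j^N\\ r_j^N&-s_j^N\end{pmatrix},\qquad
\cM_i\cdots\cM_j=\begin{pmatrix}\cA_{i,j}&\cB_{i,j}\\
\cC_{i,j}&\mathcal D_{i,j}\end{pmatrix},\qquad \cA=\cA_{1,2n}.
\]
The product $\cM_{2k-1}\cM_{2k}$ is the averaged $L$-operator of \cite{Tar,I},
and the averaging formula \cite{Tar,Bax04} reads
\begin{equation}\label{av}
A(\lambda)A(\omega\lambda)\cdots A(\omega^{N-1}\lambda)=\cA(\lambda^N).
\end{equation}

These identities pass to segments by specializing the parameters. The choice
$q_1=\dots=q_{i-1}=0$ turns $A$ into $A_{i,2n}$. The choice $M_l=1$ for $l>j$
shows that \eqref{AB} holds for $A_{1,j}$ and $B_{1,j}$. The choice
$r_{j+1}=\theta$, $r_l=0$ for $l>j+1$ gives
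\begin{equation}\label{avj}
\prod_{k=0}^{N-1}\big(A_{1,j}+\theta B_{1,j}\big)(\omega^k\lambda)
=\cA_{1,j}(\lambda^N)+\theta^N\cB_{1,j}(\lambda^N),\qquad j<2n .
\end{equation}

We also need the \emph{reflected chain}, defined by $\omega^*=\omega^{-1}$,
$\bh_j^*=\bh_{2n-j}$ and
$(q^*_{\bar\jmath},r^*_{\bar\jmath},s^*_{\bar\jmath})=(r_j,q_j,\omega s_j)$, where
$\bar\jmath=2n+1-j$. Writing each monomial of \eqref{fact} in the opposite order
replaces $s_j$ by $\omega s_j$. Transposing the $2\times2$ matrices and
conjugating by $\mathrm{diag}(1,-1/\lambda)$, we get
\begin{equation}\label{refl}
A^*_{\bar\jmath,\bar\imath}=A_{i,j},\qquad C^*=-B/\lambda,\qquad
\delta^*_{\bar\jmath}(\omega\lambda)=\omega\delta_j(\lambda),\qquad
(\cA^*_{1,\bar\jmath},\cB^*_{1,\bar\jmath})=(\cA_{j,2n},-z\,\cC_{j,2n}).
\end{equation}

\begin{lemma}\label{adj}
Let $\widehat M_j$ be the adjugate matrix of $M_j$, and put
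$\widehat T_j=U_j^{-1}\widehat M_j\cdots U_1^{-1}\widehat M_1U_0^{-1}$ and
$\bg_j=\bh_j^{-1}\cdots\bh_0^{-1}$. The second column of $\widehat T_j(\lambda)$
has the entries $-\bg_jB_{1,j}(\omega\lambda)$ and $\bg_jA_{1,j}(\omega\lambda)$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. Assume it for $j-1$, and write $A',B'$ for
$A_{1,j-1},B_{1,j-1}$ at $\omega\lambda$. The second column of $\widehat T_j$ then
has the entries $\bg_{j-1}(\lambda q_jA'+s_jB')$ and $\bg_j(A'+r_jB')$. By
\eqref{rec} the lower entry is as claimed, and
\[
-\bg_jB_{1,j}(\omega\lambda)=\bh_j^{-1}\bg_{j-1}(\omega\lambda q_jA'+s_jB')\,\bh_j .
\]
This equals the upper entry, because $\bg_{j-1}A'$ and $\bg_{j-1}B'$ have degrees
$-1$ and $0$ in $\bh_{j-1}$.
\end{proof}

\begin{lemma}\label{string}
Let $\delta_j(\xi)=0$, and put $x_k=\omega^k\xi$ and
$P_k=A_{1,j}(x_1)\cdots A_{1,j}(x_k)$, $P_0=1$. Then
\[
P_{k-1}A(x_k)=A_{j,2n}(x_k)\,P_k,\qquad k\ge1 .
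\]
This holds without the restriction $q_{2l-1}r_{2l}\ne0$.
\end{lemma}

\begin{proof}
Move $\bh_j$ to the left in \eqref{rec}:
$B_{1,j}=-\bh_j(\lambda q_jA_{1,j-1}+\omega s_jB_{1,j-1})$. Since
$s_j=\xi q_jr_j$, this gives $B_{1,j}(x_1)=-x_1q_j\bh_jA_{1,j}(x_1)$. By
\eqref{AB},
\[
P_{k-1}B_{1,j}(x_k)=\omega^{k-1}B_{1,j}(x_1)A_{1,j}(x_2)\cdots A_{1,j}(x_k)
=-x_kq_j\bh_jP_k .
\]
Let $X,Y$ be the entries of the first column of $M_{j+1}U_{j+1}\cdots M_{2n}U_{2n}$.
They commute with $A_{1,j}$. The claim now follows from $A=A_{1,j}X+B_{1,j}Y$ and
$A_{j,2n}=X-\lambda q_j\bh_jY$.
\end{proof}

\section{Eigenvalues, multiplicities and walls}

By an \emph{eigenvalue} we mean a polynomial
$t(\lambda)=1+t_1\lambda+\dots+t_n\lambda^n$ whose coefficients are joint
eigenvalues of $\bH_1,\dots,\bH_n$. Let $\cE_t\subset\cV_t$ be the joint
eigenspace and the joint generalized eigenspace. Since
$\bH_n=\prod_k\varkappa_k\bv_k$ is invertible,
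$\cA(z)=\prod_{k=1}^n(1-z/z_k)$ has degree $n$. By \eqref{av}, every eigenvalue
has the form
\begin{equation}\label{t}
t(\lambda)=\prod_{k=1}^n(1-\lambda/\lambda_k),\qquad \lambda_k^N=z_k .
\end{equation}
In terms of the amplitudes of \cite{I},
$\lambda_k=-\omega^{-\gamma_k}/\varkappa_{n,k}$. Let $m(z)$ be the multiplicity
of a root $z$ of $\cA$, and let $m_x\ge0$ be the multiplicity of $x$ as a zero of
$t$. We call $\{x:x^N=z\}$ the \emph{circle} over~$z$.

Put $\tau(\lambda)=1+\tau_1\lambda+\dots+\tau_n\lambda^n$ with indeterminates
$\tau_l$, and define
\[
\prod_{i=0}^{N-1}\tau(\omega^i\lambda)-\cA(\lambda^N)=\sum_{k=1}^nF_k\lambda^{Nk},
\qquad \cO=\mathbb C[\tau_1,\dots,\tau_n]/(F_1,\dots,F_n).
\]
By \eqref{av}, $\cV$ is an $\cO$-module, with $\tau_l$ acting as $\bH_l$. The
algebra $\cO$ is the direct sum of local algebras $\cO_t$, one for each
polynomial \eqref{t}, and $\cV_t$ is an $\cO_t$-module.

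\begin{proposition}\label{local}
The algebra $\cO_t$ is generated by the coefficients of monic polynomials
$\chi_x(\nu)$ of degrees $m_x$, with the defining relations
\begin{equation}\label{borel}
\prod_{x^N=z}\chi_x(\nu)=\nu^{m(z)}\qquad\text{for every root $z$ of $\cA$}.
\end{equation}
Here $\tau(\lambda)$ equals $\chi_x(\lambda^N-x^N)$ times a unit of
$\cO_t[[\lambda-x]]$. Moreover,
\begin{equation}\label{dim}
\dim\cV_t=\dim\cO_t=\prod_z\frac{m(z)!}{\prod_{x^N=z}m_x!}\,.
\end{equation}
\end{proposition}

The relations \eqref{borel} are Borel's presentation \cite{Bor} of the cohomology
ring of $\prod_z\mathrm{Fl}_z$, where $\mathrm{Fl}_z$ is the manifold of flags in
$\mathbb C^{m(z)}$ with successive quotients of dimensions $m_x$, $x^N=z$, taken
in any order. The roots of $\chi_x$ are the Chern roots of the corresponding
quotient bundle.

\begin{proof}
Let $R$ be a finite-dimensional commutative local algebra. A homomorphism
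$\cO_t\to R$ is a polynomial $\tau\in R[\lambda]$ of degree $n$ with $\tau(0)=1$
that reduces to $t$ and satisfies $F_1=\dots=F_n=0$. As $x\ne0$, the function
$\nu=\lambda^N-x^N$ is a local coordinate at $x$. By Hensel's lemma and the
Weierstrass preparation theorem, polynomials of degree $n$ with $\tau(0)=1$ that
reduce to $t$ correspond bijectively to collections of monic $\chi_x\in R[\nu]$
that reduce to $\nu^{m_x}$, in the way stated. The product
$\prod_i\tau(\omega^i\lambda)$ is a polynomial in $\lambda^N$, and its
Weierstrass polynomial at $z$ is $\prod_{x^N=z}\chi_x$. So the equations $F_k=0$
are equivalent to \eqref{borel}. This identifies $\cO_t$, and its dimension is
the sum of the Betti numbers.

At $a_k=b_k=c_k=d_k=0$ with distinct $\varkappa_k^N$ there are $N^n$ distinct
eigenvalues. The same is true nearby, and so in this neighbourhood
\[
\det\big(E-A(\lambda)\big)=\prod_{\lambda_1^N=z_1}\cdots\prod_{\lambda_n^N=z_n}
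\Big(E-\prod_k(1-\lambda/\lambda_k)\Big).
\]
The right-hand side is a symmetric polynomial in the $1/z_k$, hence a polynomial
in the parameters. The identity therefore holds everywhere, and counting equal
factors gives $\dim\cV_t$.
\end{proof}

The number of eigenvectors depends on finer data.

\begin{definition}
A number $\xi$ is a \emph{wall} if for some $j$
\begin{equation}\label{wall}
\delta_j(\xi)=0,\qquad \cA_{1,j}(\xi^N)=0,\qquad \cA_{j,2n}(\xi^N)=0 .
\end{equation}
An eigenvalue $t$ is \emph{separated} if there are two walls $\xi$ and
$\omega^k\xi$, $0<k<N$, such that $t$ has a zero in each of the arcs
\begin{equation}\label{arcs}
I=\{\omega\xi,\dots,\omega^k\xi\},\qquad
I'=\{\omega^{k+1}\xi,\dots,\omega^N\xi\}.
\end{equation}
\end{definition}

One should picture the wall $\xi$ as standing between the points $\xi$ and
$\omega\xi$ of a circle. Note that $\xi=0$ is never a wall, and that $j=1$ and
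$j=2n$ never give walls.

\section{Walls and amplitudes in special cases}\label{cases}

\emph{Clock chain.} For $b_k=d_k=0$ all $s_j$ vanish, and
\begin{equation}\label{clock}
\bH_1=\sum_{k=1}^n\varkappa_k\bv_k+\sum_{k=1}^{n-1}a_kc_{k+1}\bu_k^{-1}\bu_{k+1}
=-\sum_{j=1}^{2n-1}J_j\bh_j,\qquad J_j=q_jr_{j+1}.
\end{equation}
If all couplings $J_j$ are nonzero, \eqref{delta} shows that there are no walls.

\emph{Relativistic Toda chain.} For $b_k=c_k=0$ and $a_kd_{k+1}\neq0$ there are
again no walls. In the homogeneous case put $\epsilon=(-1)^N$. The known
Chebyshev form of $\cA$ \cite{I} is
\[
\cA(z)=(1-\epsilon\varkappa^Nz)^{n-2\lfloor n/2\rfloor}
\prod_{l=1}^{\lfloor n/2\rfloor}
\Big((1-\epsilon\varkappa^Nz)^2+4\epsilon a^Nd^Nz\cos^2\frac{\pi l}{n+1}\Big).
\]
The factors are pairwise coprime. Their discriminants show that $\cA$ has simple
roots unless
\begin{equation}\label{rtc}
\varkappa^N=a^Nd^N\cos^2\frac{\pi l}{n+1}\qquad\text{for some }1\le l\le n/2,
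\end{equation}
in which case one root is double and the others are simple.

\emph{A chain with walls.} Take $n=2$, $\varkappa_1=\varkappa_2=\varkappa$,
$a_1=\omega^\alpha b_1\ne0$ and $c_2=\omega^\beta d_2\ne0$. Then
$\cA=(1-\epsilon\varkappa^Nz)^2$, and $j=2,3$ give the walls
$-\omega^{-\alpha-1}/\varkappa$ and $-\omega^{-\beta}/\varkappa$. Let
$k\equiv\alpha+1-\beta \pmod N$, $0\le k<N$. Of the $\binom N2$ eigenvalues with
$\dim\cV_t=2$, exactly $k(N-k)$ are separated. So separation depends on the
phases of the parameters, and cannot be read off from the averaged matrices.

\section{Eigenvectors and Jordan structure}

For an eigenvalue $t$ define commuting operators $G_l$ by
\begin{equation}\label{G}
\sum_lG_l\lambda^l=\sum_{j=0}^{N-1}\ \prod_{i=1}^{j}t(\omega^i\lambda)
\prod_{i=j+1}^{N-1}A(\omega^i\lambda),
\end{equation}
with $G_l=0$ outside the range $0\le l\le(N-1)n$, and put
\begin{equation}\label{Pi}
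\Pi_t=\det\big(G_{Nk-l}\big)_{k,l=1}^n .
\end{equation}
The matrix elements of $\Pi_t$ are polynomials in the parameters and in
$t_1,\dots,t_n$.

\begin{theorem}\label{main}
Let the parameters of the chain be arbitrary, let $t$ be an eigenvalue
\eqref{t}, and put $y_k=1/\lambda_k$. Then
\begin{equation}\label{eig}
A(\lambda)\Pi_t=\Pi_tA(\lambda)=t(\lambda)\Pi_t,\qquad
\operatorname{tr}\Pi_t=N^n\prod_ky_k^{N-1}\prod_{k<l}\frac{y_k^N-y_l^N}{y_k-y_l},
\end{equation}
where each fraction is read as a polynomial. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $t$ is not separated;
\item[\rm(ii)] $\dim\cE_t=1$;
\item[\rm(iii)] $\Pi_t\ne0$;
\item[\rm(iv)] $\cV_t$ is the regular representation of
$\cO_t=H^*\big(\prod_z\mathrm{Fl}_z,\mathbb C\big)$.
\end{enumerate}
When they hold, $\Pi_t=|t\rangle\langle t|$ has rank one. Its nonzero columns
give the right eigenvector, its nonzero rows give the left eigenvector, and
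$\langle t|t\rangle=\operatorname{tr}\Pi_t$.
\end{theorem}

\begin{proof}
\emph{The formulas \eqref{eig}.} Define polynomials $G_l(\tau)$ by \eqref{G} with
$\tau$ in place of $A$. Since $\cA(\lambda^N)=\prod_it(\omega^i\lambda)$,
\[
\sum_kF_k\lambda^{Nk}=\sum_{j=0}^{N-1}(\tau-t)(\omega^j\lambda)
\prod_{0\le i<j}\tau(\omega^i\lambda)\prod_{j<i<N}t(\omega^i\lambda).
\]
Replacing $\lambda$ by $\omega^{-j}\lambda$ in the $j$th term does not change the
coefficient of $\lambda^{Nk}$. Hence
\begin{equation}\label{bez}
F_k=\sum_{l=1}^nG_{Nk-l}(\tau)\,(\tau_l-t_l).
\end{equation}
Cramer's rule gives $(\bH_l-t_l)\Pi_t=0$, which is the first formula. In
particular $\Pi_t$ vanishes on $\cV_{t'}$ for $t'\ne t$.

By \eqref{bez}, the only eigenvalue of $\Pi_t$ on $\cV_t$ is the Jacobian
$\det(\partial F_k/\partial\tau_l)$ at $\tau=t$. In terms of elementary symmetric
polynomials, $\tau_l=(-1)^le_l(y)$ and $F_k=(-1)^ke_k(y^N)+\mathrm{const}$. The
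Jacobian of $e_1,\dots,e_n$ is the Vandermonde determinant, so this eigenvalue is
the right-hand side of the trace formula. By \eqref{dim} it vanishes whenever
$\dim\cV_t>1$. This proves the trace formula.

\emph{Equivalence of {\rm(ii)}, {\rm(iii)} and {\rm(iv)}.} We use the following
standard fact \cite{Wie}, \cite[Section~2.3]{BH}. Suppose that $n$ polynomials
$F_k=\sum_lg_{kl}\cdot(\tau_l-t_l)$ in $n$ variables have an isolated common zero
at $t$. Then the socle of the local quotient algebra, that is, the annihilator
of its maximal ideal, is one-dimensional and is spanned by $\det(g_{kl})$. Thus
$\Pi_t$ is the action of an element that spans the socle of $\cO_t$ and lies in
every nonzero ideal.

If (ii) holds, the dual module $\cV_t^*$ has one generator by Nakayama's lemma.
By \eqref{dim} it is isomorphic to $\cO_t$, so the action is faithful and (iii)
holds. If (iii) holds, take $\Omega\in\cV_t$ with $\Pi_t\Omega\ne0$. Its
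annihilator in $\cO_t$ is zero, and \eqref{dim} gives (iv). If (iv) holds, then
$\cE_t$ is the socle. This gives (ii) and the statement on the rank.

\emph{Shift operators: {\rm(i)} implies {\rm(ii)}.} Let $\xi$ be a zero of $t$
that is not a wall, and let $t'$ be obtained from $t$ by replacing one zero $\xi$
with $\omega\xi$. We shall prove that
\begin{equation}\label{ineq}
\dim\cE_t\le\dim\cE_{t'} .
\end{equation}
This is enough. If $t$ is not separated, then on each circle either there is no
wall or all zeros lie in one arc between consecutive walls. The allowed steps
bring these zeros to a single point. The resulting eigenvalue has multiplicity
one by \eqref{dim}, and so $\dim\cE_t=1$.

Let $i'\ge1$ be the smallest index for which $(\cA_{i'+1,2n},\cC_{i'+1,2n})$ is
nonzero at $\xi^N$. Let $i\le i'$ be the largest index for which
$(\cA_{1,i},\cB_{1,i})$ is nonzero at $\xi^N$. Since
$\cA_{1,1}=\cA_{2n,2n}=1$, we have $1\le i\le i'<2n$. For $i<j\le i'$ both
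$\cA_{1,j}$ and $\cA_{j,2n}$ vanish at $\xi^N$. As $\xi$ is not a wall,
\begin{equation}\label{mid}
\delta_j(\xi)\ne0\qquad\text{for } i<j\le i'.
\end{equation}

Now treat $\mu$ and all the parameters as variables. Let $\cR$ be the ring of
rational $\operatorname{End}\cV$-valued functions of these variables that are
regular at the given point, with $\mu=\xi$. Let $\cJ=\cR A(\mu)$, write $\equiv$
for equality modulo this left ideal, and put
$\Delta_{k,l}=\delta_k(\mu)\cdots\delta_l(\mu)$.

The factors $\delta_j(\mu)$ can be cancelled in such congruences. Indeed, let
$\delta_jK=K'A(\mu)$. Multiplying on the right by the other factors of
\eqref{av}, we see that $\delta_j$ divides $K'\cA(\mu^N)$. The polynomial
$\delta_j=\mu q_jr_j-s_j$ is irreducible. It does not divide $\cA(\mu^N)$, which
equals $1$ at $\mu=s_j=0$. So $\delta_j$ divides $K'$ in $\cR$, and $K\in\cJ$.

By \eqref{fact}, all entries of $\widehat T_i(\mu)T(\mu)$ are divisible by
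$\Delta_{1,i}$. The first column and Lemma~\ref{adj} show that
\[
A_{1,i}(\omega\mu)C(\mu),\ \ B_{1,i}(\omega\mu)C(\mu)\ \in\ \Delta_{1,i}\cR+\cJ .
\]
By \eqref{avj} and the choice of $i$, some combination
$A_{1,i}(\omega\mu)+\theta B_{1,i}(\omega\mu)$ is invertible in $\cR$. This gives
the first of the relations
\begin{equation}\label{S}
C(\mu)\equiv\Delta_{1,i}\,S,\qquad
B(\omega\mu)=\Delta_{i'+1,2n}\,S'+K A(\omega\mu),\qquad S,S',K\in\cR .
\end{equation}
By \eqref{refl}, the second is the same statement for the reflected chain, with
spectral parameter $\omega\mu$ and index $2n-i'$.

Insert the first relation in \eqref{AC}, use $\cJ A(\lambda)\subset\cJ$, and
cancel $\Delta_{1,i}$:
\begin{equation}\label{AS}
(\mu-\lambda)A(\lambda)S\equiv(\mu-\lambda/\omega)\,SA(\lambda).
\end{equation}
At $\lambda=\omega\mu$ this gives $A(\omega\mu)S\equiv0$. Hence
$B(\omega\mu)C(\mu)\equiv\Delta_{1,i}\Delta_{i'+1,2n}S'S$ by \eqref{S}. On the
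other hand, the upper left entry of $\widehat T_{2n}T=\Delta_{1,2n}$ gives
$-\bg_{2n}B(\omega\mu)C(\mu)\equiv\Delta_{1,2n}$. Cancelling again, we get
\begin{equation}\label{SS}
-\bg_{2n}S'S\equiv\Delta_{i+1,i'} .
\end{equation}
Finally evaluate at the given point, where $\cJ$ annihilates $\cE_t$. By
\eqref{AS}, $S$ maps $\cE_t$ to $\cE_{t'}$. By \eqref{SS} and \eqref{mid}, this
map is injective. This proves \eqref{ineq}.

\emph{An extra relation: {\rm(iv)} implies {\rm(i)}.} Suppose that $t$ is
separated by the walls $\xi$ and $\omega^k\xi$, which satisfy \eqref{wall} with
indices $j$ and $j'$. Exchanging the two walls if necessary, we may assume that
$j\le j'$. With the arcs \eqref{arcs}, put
\[
P=\prod_{x\in I}A(x),\qquad Q(y)=\prod_{x\in I'}A(xy),\qquad \dot Q=dQ/dy .
\]
We claim that
\begin{equation}\label{extra}
P\,\dot Q(1)=0\quad\text{on }\cV .
\end{equation}

If $j=j'$, the linear polynomial $\delta_j$ has two zeros, so $s_j=q_jr_j=0$.
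Then $M_j$ has rank one and $A=A_{1,j}A_{j,2n}$. These factors commute at all
arguments, because either the first does not contain $\bh_{j-1}$ or the second
does not contain $\bh_j$. So $PQ(y)$ is a product of two factors that equal
$\cA_{1,j}(\xi^N)=0$ and $\cA_{j,2n}(\xi^N)=0$ at $y=1$. This gives
\eqref{extra}.

If $j<j'$, the operators $P_{\rm L}=\prod_{x\in I}A_{1,j}(x)$ and
$P_{\rm R}=\prod_{x\in I}A_{j',2n}(x)$ commute. Repeated use of
Lemma~\ref{string}, together with \eqref{avj}, gives
\[
P=\Big(\prod_{x\in I}A_{j,2n}(x)\Big)P_{\rm L},\qquad
P_{\rm L}Q(1)=\Big(\prod_{x\in I'}A_{j,2n}(x)\Big)\cA_{1,j}(\xi^N)=0 .
\]
Now use Lemma~\ref{string} for the reflected chain at the index $2n+1-j'$. By
\eqref{refl} its points $x_1,x_2,\dots$ are
$\omega^k\xi,\omega^{k-1}\xi,\dots$, which again run first through $I$ and then
through $I'$. Applied to $A$, it gives $P_{\rm R}Q(1)=0$. Applied to the
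specialization $A_{j,2n}$, it gives
\begin{equation}\label{PLR}
P=\Big(\prod_{x\in I}A_{j,j'}(x)\Big)P_{\rm R}P_{\rm L}.
\end{equation}

Replace $q_l$ by $q_l/\eta$ for all $l\le j$, and let $Q_\eta(y)$ be the operator
$Q(y)$ of the deformed chain. The deformation replaces $\lambda$ by
$\lambda/\eta$ in $M_1,\dots,M_j$ and leaves $M_{j'},\dots,M_{2n}$ unchanged. The
same arguments therefore give $P_{\rm L}Q_\eta(\eta)=0$ and
$P_{\rm R}Q_\eta(1)=0$, with the undeformed $P_{\rm L}$ and $P_{\rm R}$. Hence
\[
P_{\rm R}P_{\rm L}\,\frac{Q_\eta(\eta)-Q_\eta(1)}{\eta-1}=0 .
\]
Letting $\eta\to1$ and using \eqref{PLR}, we obtain \eqref{extra}.

It remains to show that the element of $\cO_t$ represented by $P\dot Q(1)$ is
nonzero. Put $\chi_I=\prod_{x\in I}\chi_x$ and $\chi_{I'}=\prod_{x\in I'}\chi_x$.
Their degrees $\alpha,\beta$ are positive, since $t$ is separated, and
$\chi_I\chi_{I'}=\nu^{\alpha+\beta}$. In particular $\chi_I(0)\chi_{I'}(0)=0$. By
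Proposition~\ref{local}, our element is therefore a unit times
\begin{equation}\label{hook}
\chi_I(0)\,\frac{d\chi_{I'}}{d\nu}(0).
\end{equation}
Order the steps of the flag so that those in $I$ come first. The flag manifold
then projects to the Grassmannian of $\alpha$-planes in
$\mathbb C^{\alpha+\beta}$, and the pull-back in cohomology is injective. Up to
sign, \eqref{hook} is the pull-back of the product of Schubert classes
$\sigma_{(1^\alpha)}\sigma_{(\beta-1)}$. By Pieri's rule \cite{GH} this product is
$\sigma_{(\beta,1^{\alpha-1})}\ne0$. So $\cO_t$ does not act faithfully on
$\cV_t$, and (iv) fails.
\end{proof}

Let $t$ be not separated. By uniqueness, the eigenvectors of \cite{I} converge as
lines to $|t\rangle$ whenever the parameters and the eigenvalue converge. The
proof also supplies the generalized eigenvectors: if $\Omega\in\cV_t$ and
$\Pi_t\Omega\ne0$, the Schubert classes applied to $\Omega$ form a basis of
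$\cV_t$.

To describe the Jordan blocks, write the Poincar\'e polynomial of $\cO_t$ as
\[
\sum_{i=0}^{\ell}\beta_i\zeta^i=\prod_z\frac{[m(z)]!}{\prod_{x^N=z}[m_x]!},
\qquad [m]!=\prod_{i=1}^m\frac{1-\zeta^i}{1-\zeta},\qquad
\ell=\frac12\Big(\sum_zm(z)^2-\sum_xm_x^2\Big),
\]
and put $\beta_{-1}=0$.

\begin{corollary}\label{jordan}
Let $t$ be not separated. For all but finitely many $\lambda$, the Jordan form of
$A(\lambda)$ on $\cV_t$ consists of $\beta_i-\beta_{i-1}$ blocks of size
$\ell+1-2i$ for each $0\le i\le\ell/2$. The same holds for $\bH_1$ if $t$ has at
most two distinct zeros on each circle.
\end{corollary}

\begin{proof}
Grade $\cO_t$ so that Chern roots have degree one. Call an element $X_1$ of
degree one a Lefschetz element if $X_1^{\ell-2i}$ maps degree $i$ isomorphically
onto degree $\ell-i$ for all $i\le\ell/2$. Such an element has the stated blocks.
So does every $X=X_1+(\text{higher degrees})$. Indeed, leading terms give
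$\operatorname{rank}X^k\ge\operatorname{rank}X_1^k$. The filtration by degree gives
$\operatorname{rank}X^k\le\sum_{l<i}\beta_l+\sum_{l\ge i+k}\beta_l$ for every $i$.
For $k\le\ell$ the element $X_1^k$ attains this bound at
$i=\lceil(\ell-k)/2\rceil$, so the ranks agree.

Let $e_x$ be the sum of the roots of $\chi_x$. It is a first Chern class, and
$\sum_{x^N=z}e_x=0$. By Proposition~\ref{local}, the part of degree one in
$\tau(\lambda)/t(\lambda)$ is
\[
\sum_z\frac1{Nz}\sum_{x^N=z}\frac{\lambda}{x-\lambda}\,e_x .
\]
Fix $z$, and take $|\lambda|^N=|z|$, $\lambda^N\ne z$. The numbers
$\lambda/(x-\lambda)$ then have real part $-1/2$ and distinct imaginary parts. So
the inner sum is a nonzero multiple of a combination of the $e_x$ with distinct
real coefficients. For a suitable order of the steps of the flag, this
combination is a K\"ahler class on $\mathrm{Fl}_z$. By the hard Lefschetz theorem
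\cite{GH} it is a Lefschetz element of $H^*(\mathrm{Fl}_z)$.

The Lefschetz property says that certain rational functions of $\lambda$ do not
vanish, so it holds for all but finitely many $\lambda$. It passes to the sum
over $z$ in the tensor product, by the representation theory of
$\mathfrak{sl}_2$. For $\bH_1$ the inner sum is $\sum_xe_x/x$. With two distinct
zeros on the circle, this is a nonzero multiple of the K\"ahler class of a
Grassmannian.
\end{proof}

For $N=2$ the $\beta_i$ come from Gaussian binomials, in agreement with the
free-fermion result conjectured in \cite{Pro} and proved in \cite{KYTK}. For
$N\ge3$ new patterns occur. For example, three distinct zeros on one circle give
blocks of sizes $4$ and $2$.

\begin{corollary}\label{complete}
{\rm(a)} Suppose that $\cA$ has no root of multiplicity above two. Then
$\dim\cE_t=2^\sigma$, where $\sigma$ is the number of circles on which the zeros
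of $t$ are separated by walls.

{\rm(b)} If the eigenvectors span $\cV$, then all $N$ points of the circle over
each multiple root of $\cA$ are walls. The converse holds in the situation of
{\rm(a)}.
\end{corollary}

\begin{proof}
(a) Here $\cO_t$ is a tensor product of $\sigma+\sigma'$ algebras
$\mathbb C[e]/(e^2)$, one for each circle that carries two distinct zeros. On the
$\sigma'$ circles without separation we can merge the zeros, and \eqref{ineq}
gives $\dim\cE_t\le2^\sigma$. On each of the other circles the class \eqref{hook}
is $\pm e$, and it acts by zero. So $\cV_t^*$ is a module of dimension
$2^{\sigma+\sigma'}$ over an algebra of dimension $2^{\sigma'}$. It needs at least
$2^\sigma$ generators, and hence $\dim\cE_t\ge2^\sigma$.

(b) Suppose that $\xi^N$ is a multiple root and $\xi$ is not a wall. Choose $t$
whose zeros occupy exactly the points $\xi,\omega\xi$ of this circle and one
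point of every other circle. It is not separated, so $\dim\cE_t=1<\dim\cV_t$. The
converse follows from (a).
\end{proof}

By Section~\ref{cases}, statements (ii)--(iv) and Corollary~\ref{jordan} apply to
every eigenvalue of the clock chain and of the RTC with nonzero complex
couplings. For these chains the eigenvectors are complete if and only if $\cA$
has simple roots. If one root is double and the others are simple, $\bH_1$ has
exactly $\binom N2N^{n-2}$ Jordan blocks of size two and none larger. This proves
the count proposed in \cite{HB}. For the homogeneous RTC it happens precisely at
the values \eqref{rtc}.

\section{Product formula for the eigenvectors}

We now remove one particle and one zero $x$ of $t$ at a time. The shorter chain
receives new parameters, chosen so that it keeps the remaining zeros. Assume that
\begin{equation}\label{pivot}
\cA_{1,j}(x^N)\,\cB_{1,j}(x^N)\ne0,\qquad j=1,\dots,2n-1 .
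\end{equation}
Choose $p_1=q_1$ and any $p_2,\dots,p_{2n-1}$ with
$p_j^N=-\cB_{1,j}(x^N)/\big(x^N\cA_{1,j}(x^N)\big)$. For $j=1,\dots,2n-2$ define
\begin{gather}
\frac{W_j(\omega^\gamma)}{W_j(\omega^{\gamma-1})}
=\frac{q_{j+1}-p_js_{j+1}\omega^\gamma}{p_{j+1}(1-xp_jr_{j+1}\omega^\gamma)},
\qquad W_j(1)=1,\label{W}\\
\tilde q_j=p_jr_{j+1},\qquad \tilde r_j=q_{j+1}/p_{j+1},\qquad
\tilde s_j=p_js_{j+1}/p_{j+1}.\label{new}
\end{gather}
For $q_{j+1}\ne0$ the function $W_j$ is a ratio of two of the functions $w_p$
used in \cite{I}, like a chiral Potts weight. Since
$\tilde q_{2k-1}\tilde r_{2k}\ne0$, the parameters \eqref{new} define a chain of
$n-1$ particles. We mark its matrices and operators with a tilde.

\begin{theorem}\label{product}
Under condition \eqref{pivot}, the functions $W_j$ are well defined and have no
zeros, and there is $\gamma_n\in\mathbb Z_N$ with
$xp_{2n-1}r_{2n}\omega^{\gamma_n}=1$. For every state $|\phi\rangle$ of $n-1$
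particles, the operator $\Lambda_n=W_1(\bh_1)\cdots W_{2n-2}(\bh_{2n-2})$
satisfies
\begin{equation}\label{inter}
A(\lambda)\,\Lambda_n\big(|\phi\rangle\otimes|\gamma_n\rangle\big)
=(1-\lambda/x)\,\Lambda_n\big(\tilde A(\lambda)|\phi\rangle\otimes|\gamma_n\rangle\big),
\end{equation}
and $t(\lambda)/(1-\lambda/x)$ is an eigenvalue of $\tilde A(\lambda)$.
Consequently, if \eqref{pivot} holds at each step of the iteration, then
\begin{equation}\label{prod}
\Lambda_n\Lambda_{n-1}\cdots\Lambda_2\,|\gamma_1,\dots,\gamma_n\rangle
\end{equation}
is a nonzero eigenvector with eigenvalue $t$.
\end{theorem}

\begin{proof}
\emph{Cyclicity.} At $z=x^N$ we have
$(\cA_{1,j},\cB_{1,j})=\cA_{1,j}\cdot(1,-zp_j^N)$. Multiplication by $\cM_{j+1}$
gives
\[
\frac{\cA_{1,j+1}}{\cA_{1,j}}=1-(xp_jr_{j+1})^N,\qquad
q_{j+1}^N-(p_js_{j+1})^N=p_{j+1}^N\big(1-(xp_jr_{j+1})^N\big),
\]
for $j\le2n-1$ and $j\le2n-2$ respectively. So the ratios \eqref{W} are finite
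and nonzero, and their product over $\gamma\in\mathbb Z_N$ is $1$. Since
$\cA(x^N)=0$, the first identity at $j=2n-1$ gives $(xp_{2n-1}r_{2n})^N=1$.

\emph{A local relation.} Put
$K_j=\left(\begin{smallmatrix}1&-\lambda p_j\\1&-xp_j\end{smallmatrix}\right)$.
Write $p,p',q,r,s,\bh$ for $p_j,p_{j+1},q_{j+1},r_{j+1},s_{j+1},\bh_j$. Then
\begin{align*}
K_jU_jM_{j+1}&=\begin{pmatrix}1-\lambda pr\bh&-\lambda(q-ps\bh)\\
1-xpr\bh&-\lambda q+xps\bh\end{pmatrix},\\
\tilde M_jU_jK_{j+1}&=\begin{pmatrix}1-\lambda pr\bh&-\lambda p'(1-xpr\bh)\\
(q-ps\bh)/p'&-\lambda q+xps\bh\end{pmatrix}.
\end{align*}
We have $\bh_{j+1}W_j(\bh)=W_j(\bh/\omega)\bh_{j+1}$ and
$W_j(\bh)\bh_{j-1}=\bh_{j-1}W_j(\bh/\omega)$. It follows that
\begin{equation}\label{loc}
U_{j-1}K_jU_jM_{j+1}U_{j+1}\,W_j(\bh_j)
=W_j(\bh_j)\,U_{j-1}\tilde M_jU_jK_{j+1}U_{j+1}.
\end{equation}
Indeed, the diagonal entries agree, and each off-diagonal entry reduces to
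\eqref{W}.

\emph{The action of $A(\lambda)$.} The matrices $M_1$ and $K_1$ have the same
first row, so we may replace $M_1$ by $K_1$ in $A(\lambda)$. Applying \eqref{loc}
for $j=1,\dots,2n-2$, we get
\[
A(\lambda)\Lambda_n=\Lambda_n\,(1,0)\,\tilde M_1U_1\cdots\tilde M_{2n-2}U_{2n-2}
\begin{pmatrix}1-\lambda p_{2n-1}r_{2n}\bv_n\\ 1-xp_{2n-1}r_{2n}\bv_n\end{pmatrix}.
\]
On $|\gamma_n\rangle$ the entries of the last column become $1-\lambda/x$ and $0$.
This is \eqref{inter}. Since $\Lambda_n$ is invertible, \eqref{inter} and
\eqref{av} give $\cA(z)=(1-z/x^N)\tilde\cA(z)$. By Proposition~\ref{local},
$t(\lambda)/(1-\lambda/x)$ is an eigenvalue of the new chain. Induction, which
ends with $\Lambda_1=1$, gives \eqref{prod}.
\end{proof}

The conditions \eqref{pivot} involve only $N$th powers. So if they hold for one
eigenvalue, they hold for all. We now check them in two cases for the clock chain
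\eqref{clock} with nonzero couplings. Here the new chain is again a clock chain,
and $\cB_{1,j}=-zq_j^N\cA_{1,j-1}$. Put $\rho_j=\cA_{1,j+1}/\cA_{1,j}$ at $z=x^N$.
Then $\rho_0=1$, $\rho_{2n-1}=0$, and
\begin{equation}\label{qd}
zJ_j^N=\rho_{j-1}(1-\rho_j),\qquad z\tilde J_j^N=(1-\rho_j)\rho_{j+1}.
\end{equation}
This is a step of Rutishauser's quotient-difference algorithm. Condition
\eqref{pivot} says that $\rho_1,\dots,\rho_{2n-2}$ are nonzero.

\emph{Positive couplings.} Let all $J_j^N>0$, and let $z$ be the smallest positive
zero of any of $\cA_{1,2},\dots,\cA_{1,2n}$. Take the least $j$ with
$\cA_{1,j}(z)=0$. If $j<2n$, then $\cA_{1,j+1}(z)=-zJ_j^N\cA_{1,j-1}(z)<0$, so
$\cA_{1,j+1}$ has a smaller positive zero, which is impossible. Thus $z$ is a root
of $\cA$ and $0<\rho_j<1$ for $1\le j\le 2n-2$. By \eqref{qd} all $\tilde J_j^N$
are positive. So \eqref{prod} gives every eigenvector of every free parafermion
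chain with positive couplings. Since \eqref{pivot} are open algebraic conditions,
\eqref{prod} also applies to the generic chain \eqref{L}.

\emph{Exceptional points of any order.} Let nonzero $\tilde J_j$ and $z$ be given.
Solve the second equation in \eqref{qd} downwards, starting from $\rho_{2n-2}$.
Each $\rho_j$, $1\le j\le2n-2$, is a nonconstant M\"obius function of
$\rho_{2n-2}$, so a generic choice avoids the values $0,1,\infty$. The first
equation then defines nonzero $J_j$. By induction, every list of nonzero numbers
$z_1,\dots,z_n$, with any repetitions, is the list of roots of $\cA$ for a clock
chain with nonzero couplings to which \eqref{prod} applies. In particular, all the
Jordan patterns of Corollary~\ref{jordan} occur.

\section{Discussion}

For all parameters of the open chain we have found which eigenvalues have a
unique eigenvector. For these eigenvalues we have given the eigenvector, its norm
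and the structure of the generalized eigenspace. For a separated eigenvalue we
have shown that $\dim\cE_t\ge2$, and we have computed this dimension when the
roots of $\cA$ are at most double. Its exact value at separated roots of higher
multiplicity remains open. This case does not arise for the clock chain or the
RTC with nonzero couplings.

It would be natural to apply the divided shift operators \eqref{S} to the
eigenvectors of $B(\lambda)$. Those underlie the separation of variables for the
periodic chain \cite{GIPS}, whose exceptional points were recently studied in
\cite{FC}.

\end{document}
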